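\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Di}{\mathsf{D}}
\newcommand{\Ei}{\mathsf{E}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{^\mathsf{T}}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Lattices are not optimal packing-coverings in dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every seven-dimensional lattice has packing-covering constant
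greater than $1.42$. A two-periodic set of Cohn--Kumar--Sch\"urmann has constant
less than $1.4112$, so it is better than every lattice. Such a separation was
previously known in dimensions five and six, where it rests on the solution of
the lattice problem. Our proof avoids this problem by reducing the lower bound
to the $33$ perfect forms. In dimension four we construct a non-lattice set
whose constant equals the lattice optimum.
\end{abstract}

\maketitle

\section{Introduction}

In 2026 Ahrend and Dutour Sikiri\'c \cite{AD} showed that lattices do not always
minimize the packing-covering constant $\gamma$, the ratio of the covering radius
to the packing radius. Their example belongs to the family
\[
  \Di_n^+(\alpha)=\bigl\{(x_1,\dots,x_{n-1},\alpha x_n)\T :
  x\in \Di_n\cup(\tfrac12\one+\Di_n)\bigr\},\qquad \alpha>0,
\]
of Cohn, Kumar, and Sch\"urmann \cite{CKS}, where $\Di_n$ consists of the integer
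vectors with even coordinate sum. Write $\gamma_n$ for the minimum of $\gamma$
over all lattices in $\R^n$. The present state of the comparison is as follows.
\begin{itemize}
\item For $n=5$, the set $\Di_5^+(2/\sqrt{15})$ has $\gamma=9/\sqrt{40}<\gamma_5$
\cite[Theorem~1.1]{AD}.
\item For $n=6$, Ahrend and Sch\"urmann \cite{AS} determined $\gamma_6$, and a
two-periodic set from \cite{AD} has a smaller constant.
\item For $n=7$, a set $\Di_7^+(\alpha)$ improves on all \emph{known} lattices
\cite{AD}. The value of $\gamma_7$ is unknown.
\end{itemize}
We extend the separation to dimension seven.

\begin{theorem}\label{thm:main}
Every lattice in $\R^7$ has packing-covering constant greater than $1.42$.
Consequently the two-periodic set $\Di_7^+(\tfrac45)$ satisfies
\[
  \gamma\bigl(\Di_7^+(\tfrac45)\bigr)\le\sqrt{\tfrac{2041}{1025}}=1.4111\ldots
  <\sqrt2<1.42<\gamma_7 .
\]
\end{theorem}

The new part is the lower bound. The upper bound is a slightly weakened form of
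the record of \cite{AD}, for which we give a short direct proof.

It is asked in \cite{AD} whether Horv\'ath's optimal lattice $\Ho_4$ remains
optimal among all point sets in $\R^4$. We show that it is in any case not the
only candidate.

\begin{theorem}\label{thm:four}
There is a three-periodic set in $\R^4$, not a translate of a lattice, with
packing-covering constant $\sqrt{8\sqrt3-12}=\gamma_4$.
\end{theorem}

We do not lower the five-dimensional value $9/\sqrt{40}$, and we do not determine
$\gamma_7$.

Section~\ref{sec:op} contains the definitions and the results we quote.
In Section~\ref{sec:red} we bound $\gamma$ from below by the mean squared edge
length of a triangulation, measured in a perfect form. Section~\ref{sec:angle}
estimates this mean by solid angles for $31$ of the $33$ perfect forms in
dimension seven, and Section~\ref{sec:E7} treats the other two.
Section~\ref{sec:seven} completes the proof of Theorem~\ref{thm:main}, and
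Section~\ref{sec:four} proves Theorem~\ref{thm:four}.

\section{The optimization problem}\label{sec:op}

For a discrete set $X\subset\R^n$, let $\rho(X)$ be half the infimum of the
distances between distinct points of $X$. Let $\mu(X)$ be the supremum of the
distances from points of $\R^n$ to $X$. Then $\gamma(X)=\mu(X)/\rho(X)$.

We describe a lattice as $\Z^n$ with a positive definite form $Q[x]=x\T Qx$.
If $m(Q)$ is the minimum of $Q$ on $\Z^n\setminus\{0\}$ and $\mu(Q)$ is the
covering radius, then $\gamma(Q)^2=4\mu(Q)^2/m(Q)$.

The values $\gamma_4=\sqrt{8\sqrt3-12}$ and $\gamma_5$ are due to Horv\'ath
\cite{Ho82,Ho86}; see also Sch\"urmann and Vallentin \cite{SV}. In dimension three,
B\"or\"oczky \cite{Bo} proved that no point set is better than the best lattice.
The determination of $\gamma_6$ in \cite{AS} is a computer-assisted analysis of
Delone triangulations, building on Garber's solution of the six-dimensional
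lattice covering problem \cite{Ga}. Good lattices in dimension seven are given in
\cite{SV,Sch,LZ,AS}. The best earlier lower bound for $\gamma_7$ that we know is
about $1.34$. It follows by dividing the covering bound of Coxeter, Few, and
Rogers \cite{CFR} by Blichfeldt's optimal lattice packing density \cite{Bl}.

A positive definite form $P$ is \emph{perfect} if the matrices $vv\T$ with
$v\in\Z^n$ and $P[v]=m(P)$ span the space of symmetric matrices. We use two facts
about perfect forms.

\begin{theorem}[Vorono\u{\i} \cite{Vo}; see {\cite[Chapter~3]{Sch}}]\label{thm:vor}
For every positive definite matrix $M$ there is a perfect form $P$ such that $M$
is a nonnegative linear combination of the matrices $vv\T$, where $v$ runs over
the minimal vectors of $P$.
\end{theorem}

The second fact is the classification in dimension seven. Put
\[
  V(P)=\sqrt{\det P/m(P)^7},
\]
the covolume of the lattice after scaling to minimum $1$.

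\begin{theorem}[Jaquet-Chiffelle \cite{Ja}; data from \cite{CS88,NS}]\label{thm:class}
Up to scaling and $\mathrm{GL}_7(\Z)$-equivalence there are $33$ perfect forms
$P_7^1,\dots,P_7^{33}$ in dimension seven, numbered so that $V$ is nondecreasing.
The first eight have integral Gram matrices with the minima and determinants in
Table~\ref{tab:perfect}. In this scaling $P_7^3,\dots,P_7^7$ take only even values
on $\Z^7$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lcccccccc}
\toprule
 & $P_7^1=\Ei_7$ & $P_7^2=\Ei_7^*$ & $P_7^3$ & $P_7^4=\Di_7$ & $P_7^5$ & $P_7^6$ & $P_7^7$ & $P_7^8$\\
\midrule
$m$    & 2 & 3 & 4 & 2 & 4 & 6 & 4 & 4\\
$\det$ & 2 & 64 & 486 & 4 & 512 & 9216 & 540 & 576\\
$V$    & $1/8$ & 0.1710 & 0.1722 & 0.1767 & 0.1767 & 0.1814 & 0.1815 & $3/16$\\
\bottomrule
\end{tabular}
\caption{The eight densest perfect forms in dimension seven. Decimals are rounded down.}
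\label{tab:perfect}
\end{table}

\section{Reduction to perfect forms}\label{sec:red}

Let $x=\sum_i\lambda_iv_i$ with $\sum_i\lambda_i=1$. Expanding the squares gives,
for every point $c$,
\begin{equation}\label{eq:moment}
  \sum_i\lambda_iQ[v_i-c]=Q[x-c]+\sum_{i<j}\lambda_i\lambda_jQ[v_i-v_j].
\end{equation}

By a \emph{periodic triangulation} we mean a face-to-face triangulation $\cT$ of
$\R^n$ with vertex set $\Z^n$ that is invariant under translation by $\Z^n$. The
volumes of its $n$-simplices, taken modulo $\Z^n$, add up to $1$. For an
$n$-simplex $T=\conv\{v_0,\dots,v_n\}$ put
\[
  \ell_T(Q)=\binom{n+1}{2}^{-1}\sum_{i<j}Q[v_i-v_j],
  \qquad\text{and let}\qquad
  \ell_\cT(Q)=\sum_{T\in\cT/\Z^n}\vol(T)\,\ell_T(Q).
\]

The first step of the next proof is the classical method of moments of inertia
\cite{DDRS,SV}. We combine it with Theorem~\ref{thm:vor}.

\begin{lemma}\label{lem:red}
For every positive definite form $Q$ in $n$ variables there are a periodic
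triangulation $\cT$ and a perfect form $P$ such that
\[
  \gamma(Q)^2\ge\frac{2n}{n+1}\cdot\frac{\ell_\cT(P)}{m(P)} .
\]
\end{lemma}

\begin{proof}
Let $\cT$ be a periodic triangulation refining the Delone subdivision of $Q$, for
instance the pulling refinement for the lexicographic order of $\Z^n$. Each
$n$-simplex $T$ of $\cT$ has $Q$-circumradius at most $\mu(Q)$. Apply
\eqref{eq:moment} with $c$ the circumcenter and all $\lambda_i=\frac1{n+1}$. This
gives $\mu(Q)^2\ge\frac{n}{2(n+1)}\ell_T(Q)$. Averaging over $T$,
\[
  \gamma(Q)^2\ge\frac{2n}{n+1}\cdot\frac{\ell_\cT(Q)}{m(Q)} .
\]

Now keep $\cT$ fixed. Then $\ell_\cT$ is the linear function $Q'\mapsto\tr(MQ')$,
where $M$ is a positive combination of the matrices $ee\T$ over the edge vectors
$e$. These vectors span $\R^n$, so $M$ is positive definite. By
Theorem~\ref{thm:vor} we have $M=\sum_vc_vvv\T$ with $c_v\ge0$, summed over the
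minimal vectors of a perfect form $P$. Hence
\[
  \ell_\cT(Q)=\sum_vc_vQ[v]\ge m(Q)\sum_vc_v=m(Q)\,\frac{\ell_\cT(P)}{m(P)} .\qedhere
\]
\end{proof}

The triangulation $\cT$ need not be a Delone triangulation of $P$. We therefore
need an estimate that holds for all periodic triangulations.

\begin{proposition}\label{prop:perfect}
If $P$ is a perfect form in seven variables and $\cT$ is a periodic triangulation
of $\R^7$, then $\ell_\cT(P)>1.1525\,m(P)$.
\end{proposition}

The next two sections prove this. Since $\cT$ is arbitrary, it suffices to treat
one form from each class.

\section{Solid angles}\label{sec:angle}

Let $P$ be a positive definite form in seven variables with $m(P)=1$, and let $\cT$
be a periodic triangulation. We pass to Euclidean coordinates for $P$, in which the
lattice has covolume $V=V(P)$. Write
\[
  \ell=\ell_\cT(P),\qquad
  \kappa=\frac{16\pi^3}{105}<4.7248,\qquad
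  K=\frac{\kappa}{8V}.
\]
Here $\kappa$ is the volume of the unit ball.

Brackets $\langle\,\cdot\,\rangle$ denote the expectation over a simplex $T$ of
$\cT$ modulo the lattice, chosen with probability $\vol(T)/V$, and a uniformly
chosen vertex $v_i$ of $T$. Let $d_{ij}=\|v_i-v_j\|^2$.

Suppose each edge of each simplex carries a weight $\omega_{ij}=\omega_{ji}>0$. Put
\begin{equation}\label{eq:Y}
\begin{gathered}
  J_i=\prod_{j\ne i}\omega_{ij},\qquad \Omega_i=\sum_{j\ne i}\omega_{ij},\\
  56\,Y_i=\sum_{j\ne i}\omega_{ij}(\Omega_i+\omega_{ij})\,d_{ij}
   -\sum_{\substack{j<k\\ j,k\ne i}}\omega_{ij}\omega_{ik}\,d_{jk}.
\end{gathered}
\end{equation}

The following lemma is a weighted variant of the solid angle argument of Coxeter,
Few, and Rogers \cite{CFR}.

\begin{lemma}\label{lem:angle}
We have $Y_i>0$ and $K\ge\bigl\langle J_i\,Y_i^{-7/2}\bigr\rangle$.
\end{lemma}

\begin{proof}
Let $\theta_i$ be the solid angle of $T$ at $v_i$, as a fraction of the full angle.
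The simplex with vertices $0$ and $w_j=\omega_{ij}(v_j-v_i)$, $j\ne i$, has the same
angle at $0$ and has volume $J_i\vol T$. Let $y=\sum_j\lambda_jw_j$ be uniformly
distributed on its facet opposite to $0$.

The unit ball meets the cone at $0$ in a set of volume $\kappa\theta_i$. It arises
from the simplex by scaling each segment $[0,y]$ by $\|y\|^{-1}$. With Jensen's
inequality,
\[
  \kappa\,\theta_i=J_i\vol(T)\;\mathbb E\|y\|^{-7}
  \ge J_i\vol(T)\,\bigl(\mathbb E\|y\|^2\bigr)^{-7/2}.
\]
Since $\mathbb E\lambda_j\lambda_k=(1+\delta_{jk})/56$, we have
$56\,\mathbb E\|y\|^2=\|\sum_jw_j\|^2+\sum_j\|w_j\|^2$. Substituting
$2(v_j-v_i)\T(v_k-v_i)=d_{ij}+d_{ik}-d_{jk}$ shows that $\mathbb E\|y\|^2=Y_i$.

Finally, summing $\theta_i$ over all simplices modulo the lattice and all their
vertices gives the full angle at one lattice point, which is $1$.
\end{proof}

Equal weights suffice for forms that are not too dense.

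\begin{lemma}\label{lem:plain}
If $V\ge\frac3{16}$, then $\ell>1.1525$.
\end{lemma}

\begin{proof}
Take all $\omega_{ij}=1$. Then \eqref{eq:Y} gives
$56\sum_iY_i=10\sum_{j<k}d_{jk}$, so $\langle Y_i\rangle=\frac58\ell$. By
Lemma~\ref{lem:angle} and Jensen's inequality,
\[
  \bigl(\tfrac58\ell\bigr)^{-7/2}\le K<3.15<\bigl(\tfrac58\cdot1.1525\bigr)^{-7/2}=3.152\ldots\qedhere
\]
\end{proof}

For the denser forms we use the gap between the two smallest nonzero norms. It
prevents the simplices from being nearly regular with edges of intermediate length,
and unequal weights detect this.

\begin{lemma}\label{lem:gap}
Suppose that no lattice vector has squared length in the open interval
$(1,1+\delta)$. Then
\[
  26.32\,(\ell-1)\ge
  \begin{cases}
    12.9-2.581K&\text{if }\delta=\frac12,\\[2pt]
    12.5-2.581K&\text{if }\delta=\frac13.
  \end{cases}
\]
\end{lemma}

\begin{proof}
Write $d_{ij}=1+e_{ij}$ and call an edge \emph{long} if $e_{ij}>0$. Give weight
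$\frac45$ to the long edges and weight $1$ to the others. Let $a_i\in\{0,\dots,7\}$
be the number of long edges of $T$ at $v_i$, and let $E_i=\sum_{j\ne i}e_{ij}$. Then
\[
  E_i\ge\delta a_i,\qquad \langle E_i\rangle=7(\ell-1),\qquad J_i=(\tfrac45)^{a_i}.
\]
Moreover $\Omega_i=7-0.2a_i$ and $\sum_j\omega_{ij}^2=7-0.36a_i$. The part of
\eqref{eq:Y} that does not involve the $e_{jk}$ is
$\frac12(\Omega_i^2+3\sum_j\omega_{ij}^2)$, so
\[
  56Y_i=35-1.94a_i+0.02a_i^2+(6.24-0.16a_i)E_i
  -\sum_{\substack{j<k\\ j,k\ne i}}\omega_{ij}\omega_{ik}e_{jk}.
\]
We have $\omega_{ij}\omega_{ik}\ge\omega_{ij}+\omega_{ik}-1$. Hence, for a long edge
$jk$,
\[
  \sum_{i\ne j,k}\omega_{ij}\omega_{ik}\ge6-0.2(a_j-1)-0.2(a_k-1)
  =(3.2-0.2a_j)+(3.2-0.2a_k).
\]
Summing over the vertices of $T$ and averaging over $T$, we obtain
\begin{equation}\label{eq:meanY}
  56\langle Y_i\rangle\le
  \bigl\langle 35-1.94a_i+0.02a_i^2+(3.04+0.04a_i)E_i\bigr\rangle .
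\end{equation}

The weighted arithmetic--geometric mean inequality gives
\[
  \tfrac29\,J_iY_i^{-7/2}+\tfrac79\,\zeta^9Y_i\ge\zeta^7J_i^{2/9}
  \qquad(\zeta>0).
\]
Take $\zeta^2=\frac32$ and multiply by $72/\zeta^9$. Note that $16/\zeta^9<2.581$
and $(\frac45)^{2/9}>0.9516$. Together with Lemma~\ref{lem:angle} and
\eqref{eq:meanY}, this yields
\[
  2.581K\ge\bigl\langle b(a_i)-(3.04+0.04a_i)E_i\bigr\rangle,
\]
where
\[
  b(a)=48\cdot0.9516^{a}-35+1.94a-0.02a^2 .
\]
Add $3.76\langle E_i\rangle=26.32(\ell-1)$ to both sides. The coefficient
$0.72-0.04a_i$ of $E_i$ is then positive, so we may use $E_i\ge\delta a_i$:
\[
  2.581K+26.32(\ell-1)\ge\min_{0\le a\le7}b_\delta(a),
  \qquad b_\delta(a)=b(a)+(0.72-0.04a)\,\delta a .
\]
The values of $b_\delta$ are listed in Table~\ref{tab:b}.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{lcccccccc}
\toprule
$a$ & 0&1&2&3&4&5&6&7\\
\midrule
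$b(a)$       & 13 & 12.596 & 12.266 & 12.002 & 11.800 & 11.655 & 11.562 & 11.517\\
$b_{1/2}(a)$ & 13 & 12.936 & 12.906 & 12.902 & 12.920 & 12.955 & 13.002 & 13.057\\
$b_{1/3}(a)$ & 13 & 12.823 & 12.692 & 12.602 & 12.547 & 12.521 & 12.522 & 12.544\\
\bottomrule
\end{tabular}
\caption{The values in the proof of Lemma~\ref{lem:gap}, rounded down.}
\label{tab:b}
\end{table}

By Theorem~\ref{thm:class}, these lemmas prove Proposition~\ref{prop:perfect} for
all but two forms.
\begin{itemize}
\item The forms $P_7^3,P_7^4,P_7^5,P_7^7$ are even with minimum at most $4$, so
Lemma~\ref{lem:gap} applies with $\delta=\frac12$. Here $V>0.1722$ and $K<3.43$,
which gives $\ell>1.153$.
\item The form $P_7^6$ is even with minimum $6$, so Lemma~\ref{lem:gap} applies with
$\delta=\frac13$. Here $V>0.1814$ and $K<3.256$, which gives $\ell>1.155$.
\item The forms $P_7^8,\dots,P_7^{33}$ have $V\ge\frac3{16}$, so
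Lemma~\ref{lem:plain} applies.
\end{itemize}

\section{The lattices $\Ei_7$ and $\Ei_7^*$}\label{sec:E7}

For the two densest forms we use their Delone cells, which are described in
\cite{CS91}. We again work in Euclidean coordinates for $P$. For almost every $x$,
let $c(x)$ and $r(x)$ be the circumcenter and circumradius of the Delone cell of $P$
that contains $x$. Let $\Psi(P)$ be the mean of $r(x)^2-\|x-c(x)\|^2$ over a
fundamental domain.

The next lemma is a form of the well-known optimality of Delone triangulations;
see \cite{Ra}.

\begin{lemma}\label{lem:psi}
Every periodic triangulation $\cT$ of $\R^7$ satisfies
$\ell_\cT(P)\ge\frac{18}{7}\Psi(P)$. Equality holds if $\cT$ refines the Delone
subdivision of $P$.
\end{lemma}

\begin{proof}
Let $x$ have barycentric coordinates $\lambda_i$ in a simplex $T$ of $\cT$. Every
lattice point has distance at least $r(x)$ from $c(x)$. So \eqref{eq:moment} gives
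\[
  \sum_{i<j}\lambda_i\lambda_j\|v_i-v_j\|^2\ge r(x)^2-\|x-c(x)\|^2,
\]
with equality if $T$ lies in the Delone cell of $x$. The mean of $\lambda_i\lambda_j$
over $T$ is $\frac1{72}$ for $i\neq j$. Hence the left-hand side has mean
$\frac{28}{72}\ell_T(P)$ over $T$. Now average over $T$.
\end{proof}

To estimate $\Psi$, we put the center of a cell at the origin and cone over its
triangulated facets. The mean of $\|x\|^2$ over $\conv\{0,w_1,\dots,w_7\}$ is
\begin{equation}\label{eq:second}
  \frac1{72}\Bigl(\Bigl\|\sum_jw_j\Bigr\|^2+\sum_j\|w_j\|^2\Bigr).
\end{equation}

\begin{lemma}\label{lem:E7}
For every periodic triangulation, $\ell_\cT(P)/m(P)$ is at least $\frac{25}{21}$ if
$P=\Ei_7^*$, and at least $\frac{115}{98}$ if $P=\Ei_7$.
\end{lemma}

\begin{proof}
Scale $\Ei_7^*$ to minimum $\frac32$. All of its Delone cells are congruent to
\[
  \conv\{\pm f_1,\dots,\pm f_8\},\qquad f_i=e_i-\tfrac18\one\in\R^8,
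\]
where the $e_i$ are the standard basis vectors. Thus $r^2=\frac78$. The facets are
the convex hulls of $\{f_i:i\in I\}\cup\{-f_j:j\notin I\}$ with $|I|=4$. The eight
vertices of a facet have the single affine dependence
$\sum_{i\in I}f_i=\sum_{j\notin I}(-f_j)$. So the facet is triangulated by the four
simplices obtained by omitting one vertex $-f_j$. For each of them \eqref{eq:second}
equals $\frac1{72}(\frac{55}8+\frac{49}8)=\frac{13}{72}$. Hence
$\Psi=\frac78-\frac{13}{72}=\frac{25}{36}$, and Lemma~\ref{lem:psi} gives the bound
$\frac{18}7\cdot\frac{25}{36}\cdot\frac23=\frac{25}{21}$.

Scale $\Ei_7$ to minimum $2$, so that its covolume is $\sqrt2$. Modulo translations,
its Delone cells are $72$ regular simplices and one Gosset polytope $3_{21}$, all
with edge length $\sqrt2$. Each simplex has volume $\sqrt8/7!$, so the simplices
fill a fraction $\frac1{35}$ of space. On them, $r^2-\|x-c\|^2$ has mean
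$\frac{28}{72}\cdot2=\frac79$.

The Gosset polytope has $r^2=\frac32$, and its facets are regular simplices and
regular cross-polytopes. Adjacent vertices have inner product $\frac12$, and opposite
vertices of a cross-polytope have inner product $-\frac12$. For a simplex facet,
\eqref{eq:second} equals $\frac{42}{72}$. If a cross-polytope is triangulated around
one diagonal, \eqref{eq:second} equals $\frac{40}{72}$ for each piece. Therefore
\[
  \Psi\ge\frac{34}{35}\Bigl(\frac32-\frac{42}{72}\Bigr)+\frac1{35}\cdot\frac79
  =\frac{115}{126},
\]
and Lemma~\ref{lem:psi} gives the bound
$\frac{18}7\cdot\frac{115}{126}\cdot\frac12=\frac{115}{98}$.
\end{proof}

Both bounds exceed $1.17$. This finishes the proof of Proposition~\ref{prop:perfect}.

\section{The separation in dimension seven}\label{sec:seven}

By Lemma~\ref{lem:red} and Proposition~\ref{prop:perfect}, every lattice in $\R^7$
satisfies
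\[
  \gamma^2>\tfrac74\cdot1.1525=2.016875>1.42^2 .
\]
This is the lower bound in Theorem~\ref{thm:main}. The upper bound follows from the
next lemma, since $4\cdot0.8164/1.64=2041/1025$.

\begin{lemma}\label{lem:D7}
The set $\Di_7^+(\frac45)$ has $4\rho^2=1.64$ and $\mu^2\le0.8164$.
\end{lemma}

\begin{proof}
We work with $\Di_7\cup(\frac12\one+\Di_7)$ and the form $\sum_i\tau_ix_i^2$, where
$\tau_1=\dots=\tau_6=1$ and $\tau_7=\tau=0.64$. The smallest squared distance within
a coset is $\min\{2,1+\tau,4\tau\}=1.64$. Between the two cosets it is
$(6+\tau)/4=1.66$.

Let $x\in\R^7$, and let $u_i\in[0,\frac12]$ be the distance from $x_i$ to $\Z$. Put
\[
  A=\min_i\tau_i(1-2u_i),\qquad B=\min_i2\tau_iu_i .
\]
Round $x$ to $\Z^7$, or to $\frac12\one+\Z^7$. If the parity is wrong, round one
coordinate in the other direction. This shows that the squared distances from $x$ to
the two cosets are at most
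\[
  F_1=\sum_i\tau_iu_i^2+A
  \qquad\text{and}\qquad
  F_2=\sum_i\tau_i(\tfrac12-u_i)^2+B .
\]
The point $(u,A,B)$ lies in the polytope $\Pi$ defined by
\[
  A,B\ge0,\qquad B\le2\tau_iu_i\le\tau_i-A\quad(1\le i\le7).
\]
The involution $(u,A,B)\mapsto(\frac12\one-u,B,A)$ preserves $\Pi$ and exchanges $F_1$
and $F_2$. The difference
\[
  h=F_1-F_2=\sum_i\tau_iu_i+A-B-1.66
\]
is affine. So it suffices to bound the convex function $F_1$ at the vertices of
$\Pi\cap\{h\le0\}$.

The coordinates $(A,B,u_7)$ range over a tetrahedron with vertices
\[
  p=(0,0,0),\quad q=(0,0,\tfrac12),\quad r=(\tau,0,0),\quad s=(0,\tau,\tfrac12).
\]
Each of $u_1,\dots,u_6$ ranges over the interval $[\frac B2,\frac{1-A}2]$, which has
positive length. Hence $\Pi$ is combinatorially the product of a tetrahedron and a
$6$-cube. Let $p_k,q_k,r_k,s_k$ denote vertices of $\Pi$ over $p,q,r,s$ at which
exactly $k$ of $u_1,\dots,u_6$ are at their upper bound. Then
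\begin{align*}
  h(p_k)&=0.5k-1.66, & h(q_k)&=0.5k-1.34,\\
  h(r_k)&=0.18k-1.02, & h(s_k)&=0.18k-0.06 .
\end{align*}
The vertices with $h\le0$ are $p_k$ for $k\le3$, $q_k$ for $k\le2$, $r_k$ for
$k\le5$, and $s_0$. In these four cases $F_1$ is at most $0.75$, $0.66$, $0.802$, and
$0.7744$, respectively.

The other vertices of $\Pi\cap\{h\le0\}$ are the points where an edge of $\Pi$
crosses $h=0$. The involution exchanges $p_k$ with $q_{6-k}$ and $r_k$ with
$s_{6-k}$, and it preserves $F_1$ on $h=0$. Up to the involution and permutations of
$u_1,\dots,u_6$, the crossing points are those in Table~\ref{tab:cross}. The largest
value is $0.8164$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{llllll}
\toprule
Edge & $(u_1,\dots,u_6)$ & $\tau u_7$ & $A$ & $B$ & $F_1\le$\\
\midrule
$p_3p_4$ & $(0.5^{[3]},0.16,0^{[2]})$ & 0    & 0    & 0    & 0.7756\\
$r_5r_6$ & $(0.18^{[5]},0.12)$        & 0    & 0.64 & 0    & 0.8164\\
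$p_3q_3$ & $(0.5^{[3]},0^{[3]})$      & 0.16 & 0    & 0    & 0.7900\\
$p_4r_4$ & $(0.33^{[4]},0^{[2]})$     & 0    & 0.34 & 0    & 0.7756\\
$p_5r_5$ & $(0.22^{[5]},0)$           & 0    & 0.56 & 0    & 0.8020\\
$q_3r_3$ & $(0.42^{[3]},0^{[3]})$     & 0.24 & 0.16 & 0    & 0.7792\\
$q_4r_4$ & $(0.28^{[4]},0^{[2]})$     & 0.10 & 0.44 & 0    & 0.7693\\
$q_5r_5$ & $(0.21^{[5]},0)$           & 0.03 & 0.58 & 0    & 0.8020\\
$r_3s_3$ & $(0.34^{[3]},0.16^{[3]})$  & 0.16 & 0.32 & 0.32 & 0.7836\\
$r_4s_4$ & $(0.28^{[4]},0.10^{[2]})$  & 0.10 & 0.44 & 0.20 & 0.7893\\
$r_5s_5$ & $(0.22^{[5]},0.04)$        & 0.04 & 0.56 & 0.08 & 0.8061\\
\bottomrule
\end{tabular}
\caption{The points where edges of $\Pi$ cross $h=0$. All coordinates are exact,
and $t^{[k]}$ stands for $k$ copies of $t$.}
\label{tab:cross}
\end{table}

\begin{remark}
If $\cT$ refines the Delone subdivision of $P=\Ei_7^*$, then
$\ell_\cT(P)/m(P)=\frac{25}{21}$ by Lemma~\ref{lem:psi} and the proof of
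Lemma~\ref{lem:E7}. So improving the constant in Proposition~\ref{prop:perfect}
cannot give more than $\gamma_7\ge5/\sqrt{12}=1.443\ldots$
\end{remark}

\section{A three-periodic set in dimension four}\label{sec:four}

Put $\sigma=\sqrt3-1$ and $t=1-1/\sqrt3$. Take a tiling of $\R^2$ by equilateral
triangles of squared side $\sigma$. Divide its vertices into three classes
$C_0,C_1,C_2$ so that every triangle has one vertex in each class. These classes are
cosets of a hexagonal lattice of minimum $3\sigma$.

Let $H$ be the hexagonal lattice generated by the unit vectors
\[
  g_0=(1,0),\qquad g_1=(-\tfrac12,\tfrac{\sqrt3}2),\qquad
  g_2=(-\tfrac12,-\tfrac{\sqrt3}2),
\]
and put $H_j=tg_j+H$. We define
\[
  X=\bigcup_{j=0}^2C_j\times H_j\subset\R^4 .
\]
If $X$ were a translate of a lattice, its three cosets would form a group of order
three. This would force $3t(g_1-g_2)=(0,3\sqrt3-3)$ to lie in $H$, which it does not.
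Theorem~\ref{thm:four} therefore follows from the next lemma.

\begin{lemma}
The set $X$ has $4\rho^2=1$ and $\mu^2=2\sqrt3-3$.
\end{lemma}

\begin{proof}
The rotation by $120^\circ$ permutes the sets $H_j$ cyclically. The reflection in the
first axis fixes $H_0$ and exchanges $H_1$ and $H_2$.

Within one coset of $X$ the smallest squared distance is $\min\{3\sigma,1\}=1$. The
nearest points of $H$ to $t(g_1-g_2)=(0,\sqrt3-1)$ are
$(\pm\frac12,\frac{\sqrt3}2)$, at squared distance $2-\sqrt3$. So the smallest squared
distance between different cosets is $\sigma+2-\sqrt3=1$.

Now let $(x,y)\in\R^2\times\R^2$. Write $x=\sum_j\lambda_jc_j$ in a triangle of the
tiling, with $c_j\in C_j$. Then $c_j$ is a nearest point of $C_j$ to $x$. Let $w_j$ be
the squared distance from $y$ to $H_j$, and let $\bar w$ be the mean of
$w_0,w_1,w_2$. By \eqref{eq:moment}, the squared distance from $(x,y)$ to $X$ is
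\begin{align*}
  \min_j\bigl(\|x-c_j\|^2+w_j\bigr)
  &\le\sigma\sum_{j<k}\lambda_j\lambda_k+\sum_j\lambda_jw_j\\
  &\le G(y):=\frac\sigma3+\bar w+\frac1{2\sigma}\sum_j(w_j-\bar w)^2 .
\end{align*}
The second inequality follows by completing the square. Both inequalities are
equalities for $\lambda_j=\frac13+(w_j-\bar w)/\sigma$, provided that these numbers
are nonnegative.

Consider the common refinement of the Vorono\u{\i} tessellations of $H_0,H_1,H_2$. On
each of its cells, $\bar w$ is convex and each $w_j-\bar w$ is affine. So $G$ attains
its maximum at a vertex of the refinement. By symmetry and $H$-periodicity, it
suffices to consider the Vorono\u{\i} vertex $(t,1/\sqrt3)$ of $H_0$ and the points
where a Vorono\u{\i} edge of $H_1$ crosses one of $H_2$.

The vertical Vorono\u{\i} edges of $H_1$ and $H_2$ lie on the lines
$y_1\in-\frac t2+\frac12\Z$. These lines meet the slanted edges only at Vorono\u{\i}
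vertices. The strip between two consecutive lines, taken modulo $(0,\sqrt3)$, is a
fundamental domain of $H$. It contains one ascending and one descending edge of each
of $H_1$ and $H_2$, each of height $1/(2\sqrt3)$. Hence there are at most two
crossings modulo $H$. They are $(t,0)$ and $(2/\sqrt3-1,0)$, since each of these
points has two nearest points in $H_1$ and two in $H_2$. The values of $G$ are as
follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
$y$ & $(w_0,w_1,w_2)$ & $G(y)$\\
\midrule
$(t,1/\sqrt3)$ & $(\frac13,\ \frac43-\frac2{\sqrt3},\ \frac73-\frac4{\sqrt3})$
  & $(1+\sqrt3)/6=0.455\ldots$\\
$(t,0)$ & $(0,\ 2-\sqrt3,\ 2-\sqrt3)$ & $(1+\sqrt3)/6=0.455\ldots$\\
$(2/\sqrt3-1,0)$ & $(7-4\sqrt3,\ 2-\sqrt3,\ 2-\sqrt3)$ & $2\sqrt3-3=0.464\ldots$\\
\bottomrule
\end{tabular}
\end{center}
In the last row the three numbers $\frac13+(w_j-\bar w)/\sigma$ are positive, so the
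value $2\sqrt3-3$ is attained.
\end{proof}

\section*{Open questions}

Lattices are now known to be beaten in dimensions five, six, and seven, and to be
matched by a non-lattice set in dimension four. Whether they can be beaten in
dimension four, the question of \cite{AD}, remains open. So does the exact value of
$\gamma_7$.

In dimensions six and seven there are point sets with $\gamma<\sqrt2$, while the best
value in dimension five is still $9/\sqrt{40}$.

\begin{question}
Is there a point set in $\R^5$ with packing-covering constant less than $\sqrt2$?
\end{question}

\section*{Tool and computational resource disclosure}

The only computer-assisted result used in the proof of Theorem~\ref{thm:main} is the
classification quoted as Theorem~\ref{thm:class}. No programs were run for this paper.

\end{document}
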